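\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}

\title{\bf A dimension count for sections of\\
Fano and rationally connected fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
We give a short proof that a fibration over a curve with rationally
connected general fiber has a section. It is a single dimension count in a
linear system on a ruled surface, and the singular fibers are never
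examined. The generalized Tsen theorem and the theorem on fibrations of
Fano threefolds of Campana, Peternell and Pukhlikov follow, for Fano
fibers of every dimension.
\end{quote}

\section{Introduction}

Varieties are complex, irreducible and projective. A {\it fibration} is a
surjective morphism $\pi\colon X\to C$ from a variety to a smooth curve,
with irreducible general fiber. A variety is {\it rationally connected} if
two general points lie on the image of a morphism from $\bP^1$; this is a
birational property. Our subject is the following question.

\begin{problem}
Tsen's theorem {\rm [Ts36]} finds a section of a family of hypersurfaces of
low degree by counting unknowns and equations. Can a section be found by
such a count when one knows only that the general fiber is Fano, or
rationally connected?
\end{problem}

We show that it can. The unknowns will be the coefficients of a curve on
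the surface $C\times\bP^1$, so no equations for the fibers are needed.

\subsection{Rationally connected fibrations}

The count gives a new proof of the theorem of Graber, Harris and Starr
[GHS03].

\begin{theorem}\label{rc}
A fibration $\pi\colon X\to C$ with rationally connected general fiber has
a section.
\end{theorem}

\subsection{Fano fibrations and the generalized Tsen theorem}

By a {\it Fano variety} we mean a normal variety $F$ which carries an
effective $\mathbb Q$-divisor $\Delta$ such that $(F,\Delta)$ is Kawamata
log terminal and $-(K_F+\Delta)$ is ample. This includes Fano manifolds. It
also includes the quasi-smooth Fano complete intersections in products of
weighted projective spaces considered in [CPP01], since these have quotient
singularities. Some condition on the singularities is unavoidable: if $F$
is the cone over a smooth plane cubic, then $F\times\bP^1$ is not
rationally connected.

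\begin{theorem}\label{fano}
A fibration $\pi\colon X\to C$ whose general fiber is a Fano variety has a
section. If $C=\bP^1$, then $X$ is rationally connected.
\end{theorem}

Both main results of Campana, Peternell and Pukhlikov [CPP01, 1.2--1.4] are
special cases.

\begin{corollary}\label{cpp}
{\rm (i)} A fibration $X\to C$ whose general fiber is a Fano complete
intersection in a product of weighted projective spaces has a section, and
$X$ is rationally connected if $C=\bP^1$.

{\rm (ii)} If the general fiber of a fibration $X\to\bP^1$ is a smooth Fano
threefold, then $X$ is rationally connected.
\end{corollary}

These statements are known; the contribution of this paper is the proof. In
[CPP01], part (i) rests on the construction of a twisted ambient space.
Part (ii) is obtained case by case from the classification of Fano
threefolds, with the details for $b_2\geq2$ deferred. The proof of
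Theorem~\ref{rc} in [GHS03] has three stages. A multisection is enlarged
and smoothed until its deformations are unobstructed. The ramification
forced by multiple components of fibers is removed by a monodromy argument.
Finally the curve is degenerated, using stable maps and the irreducibility
of the Hurwitz space. De Jong and Starr [dJS03] (see also [St09]) replace
the topology by an algebraic construction valid in all characteristics, but
they too must remove obstructions and treat non-reduced fibers separately.

The proof below needs no classification and none of these three stages. The
multisection may be obstructed and may meet the singular fibers in any way,
and we do not need to smooth any curve. Several of the ingredients are
borrowed. Attaching many rational curves so that a dimension estimate
outweighs a fixed obstruction is the comb technique of Koll\'ar, Miyaoka
and Mori ([KMM92a], [Ko96, II.7]). Joining the sheets of a multisection by
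rational curves in the fibers, and then breaking off a section, is the
strategy of [GHS03]. Using an explicit algebraic family of covers in place
of the Hurwitz space is the idea of [dJS03], the closest earlier work, and
our use of $C\times\bP^1$ is in that spirit. The new point is that we do
not try to lift a prescribed family of covers to $X$. It suffices to show
that the curves which lift have {\it bounded codimension} in a linear
system, because Tsen's argument then produces the degeneration.

\subsection{Plan of the proof}

Put $W=X\times\bP^1$ and $S=C\times\bP^1$, and let
$p=\pi\times{\rm id}\colon W\to S$. There are two steps.

\begin{itemize}
\item In Section 2 we take a curve in $W$ of degree $d$ over $C$. In each
of $m$ fibers we join its $d$ points by one rational curve, which $p$ maps
isomorphically onto a ruling of $S$. This gives a nodal curve $Z\subset W$
and a divisor $D=p_*[Z]$ on $S$.

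\item In Section 3 we show that the images of the deformations of $Z$ fill
a closed subset of the projective space $|D|$ of dimension at least
$m(d+1)-{\rm const}$. On the other hand, at most $md+{\rm const}$ linear
equations force a member of $|D|$ to consist of $d$ fixed distinct sections
and some rulings. For large $m$ these equations have a solution in our
closed subset, and the corresponding curve in $W$ contains a section.
\end{itemize}

Theorem~\ref{fano} is deduced in Section 4. Besides resolution of
singularities and basic intersection theory, the proof of Theorem~\ref{rc}
uses two standard facts.

\begin{itemize}
\item[(A)] Let $F$ be a smooth variety of positive dimension in which two
general points are joined by a chain of rational curves. Then every finite
subset of $F$ lies on the image of a morphism $r\colon\bP^1\to F$ with
$r^*T_F$ ample. In particular $F$ is rationally connected. See [KMM92a],
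[Ko96, IV.3.9, IV.3.10].

\item[(B)] The irreducible components of the Hilbert scheme $\Hilb(Y)$ of a
projective scheme $Y$ are projective. The tangent space at a subscheme $Z$
is $H^0(N_{Z/Y})$, where $N_{Z/Y}={\mathcal H}om(I_{Z/Y},\sO_Z)$. If $Z$ is
a nodal curve in a smooth variety $W$, then
$$
\dim_Z\Hilb(W)\ \geq\ \chi(N_{Z/W})=-K_W\cdot Z+(\dim W-3)\,\chi(\sO_Z).
$$
See [Ko96, I.1.4, I.2.8, II.1.14].
\end{itemize}

\section{Construction of the special curve}

Let $\pi$ be as in Theorem~\ref{rc}. Replacing $X$ by a resolution, we may
assume that $X$ is smooth. Let $n$ be the dimension of the fibers. If
$n=0$, then $\pi$ is an isomorphism, so let $n\geq1$. We keep the notation
$p\colon W\to S$ and write $g$ for the genus of $C$.

\subsection{A multisection and its image in the ruled surface}

Intersecting $X$ with general hyperplanes, we get a smooth irreducible
curve $B\subset X$ of some degree $d\geq1$ over $C$. Choose a non-constant
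rational function $y$ which generates the field extension $\bC(B)/\bC(C)$,
and let $e$ be the degree of $y\colon B\to\bP^1$. From now on we regard $B$
as a curve in $W$, namely as the graph of $y$. By the choice of $y$, it is
mapped birationally onto $\Gamma=p(B)\subset S$.

Let $C^\circ\subset C$ be a dense open set over which $\pi$ is smooth with
rationally connected fibers, $B\to C$ is \'etale, and $B\to\Gamma$ is an
isomorphism. All these data are now fixed. They do not depend on the
integer $m$ introduced below.

\subsection{Joining the sheets}

\begin{lemma}\label{teeth}
Let $F$ be a smooth rationally connected variety of positive dimension, let
$u_1,\dots,u_d\in F$, and let $y_1,\dots,y_d\in\bP^1$ be distinct. There is
a morphism $r\colon\bP^1\to F$ with $r(y_j)=u_j$ for all $j$ and
$H^1(r^*T_F(-d))=0$.
\end{lemma}

\begin{proof}
By (A) there are a morphism $r_0\colon\bP^1\to F$ with $r_0^*T_F$ ample and
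points $z_j$ with $r_0(z_j)=u_j$. Choose coordinates in which all $y_j$ and
$z_j$ are finite. By interpolation there is a polynomial $\varphi$ of
degree exactly $d$ with $\varphi(y_j)=z_j$. For $r=r_0\circ\varphi$, the
bundle $r^*T_F$ is a sum of line bundles of degree at least $d$.
\end{proof}

Take distinct points $x_1,\dots,x_m\in C^\circ$, and put
$F_i=\pi^{-1}(x_i)$ and $L_i=\{x_i\}\times\bP^1\subset S$. The curve $B$
meets $F_i\times\bP^1$ transversally in $d$ points, whose second
coordinates are distinct. Lemma~\ref{teeth} gives a morphism
$r_i\colon\bP^1\to F_i$ whose graph $R_i\subset F_i\times\bP^1$ contains
these $d$ points, and for which
\begin{equation}\label{hi}
h_i:=h^0\bigl(r_i^*T_{F_i}(-d)\bigr)=\deg r_i^*T_{F_i}-n(d-1).
\end{equation}
Set
$$
Z=B\cup R_1\cup\dots\cup R_m,\qquad D=p_*[Z]=\Gamma+L_1+\dots+L_m .
$$
The curve $Z$ is connected and finite over $S$, and its only singularities
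are $md$ nodes. Moreover,
\begin{equation}\label{iso}
p\colon Z\to D\ \text{ is an isomorphism over }C^\circ .
\end{equation}
Indeed, over $C^\circ$ it is an isomorphism on each component, and it takes
the $d$ nodes $B\cap R_i$ to the $d$ nodes $\Gamma\cap L_i$.

\subsection{The family of image divisors}

Let $H$ be an irreducible component of $\Hilb(W)$ of largest dimension
among those containing $Z$, with its reduced structure. The members of $H$
which are reduced, connected and finite over $S$ form an open neighborhood
$H^\circ$ of $Z$. Every $Z'\in H$ has a fundamental $1$-cycle $[Z']$, and
$p_*[Z']$ is a point of the scheme $\Div(S)$ of effective divisors on $S$.
We recall why this point depends algebraically on $Z'$.

\begin{lemma}\label{graph}
The set $G=\{(Z',p_*[Z'])\mid Z'\in H\}\subset H\times\Div(S)$ is an
irreducible projective variety.
\end{lemma}

\begin{proof}
Let $\widetilde H\to H$ be a resolution and
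$\mathcal Z\subset W\times\widetilde H$ the induced flat family of curves.
The cycle $(p\times{\rm id})_*[\mathcal Z]$ is an effective divisor on the
smooth variety $S\times\widetilde H$, so it is Cartier. It contains no
fiber $S\times\{t\}$. Its restriction to $S\times\{t\}$ is
$p_*[\mathcal Z_t]$, because specialization of cycles commutes with proper
direct image [Fu84, Proposition 10.1(a)]. It therefore defines a morphism
$\widetilde H\to\Div(S)$, and $G$ is the image of $\widetilde H$ in
$H\times\Div(S)$.
\end{proof}

The projection $G\to H$ is proper and bijective, hence a homeomorphism. We
use it to identify the points of $G$ and $H$, and we denote the other
projection by
$$
\Phi\colon G\to\Div(S),\qquad \Phi(Z')=p_*[Z'].
$$

\section{Existence of sections}

We bound $\dim G$ from below and the fiber of $\Phi$ through $Z$ from
above. The numbers $h_i$ occur in both bounds and cancel.

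\subsection{All deformations of the special curve}

\begin{proposition}\label{lower}
$\dim G\geq\chi(N_{B/W})+\sum_i h_i+m(d+1)$.
\end{proposition}

\begin{proof}
We have $\dim W=n+2$ and
$$
-K_W\cdot R_i=\deg r_i^*T_{F_i}+2,\qquad
\chi(\sO_Z)=\chi(\sO_B)-m(d-1).
$$
Applying (B) to $Z$, and its formula for $\chi$ to $B$, we obtain
$$
\dim G=\dim H\geq\chi(N_{B/W})+
\sum_{i=1}^m\bigl(\deg r_i^*T_{F_i}+2-(n-1)(d-1)\bigr).
$$
By (\ref{hi}), the $i$-th term of the sum is $h_i+d+1$.
\end{proof}

\subsection{Deformations with fixed image}

\begin{proposition}\label{upper}
$\dim_Z\Phi^{-1}(D)\leq h^0(N_{B/W})+\sum_i h_i$.
\end{proposition}

\begin{proof}
Let $Y=p^{-1}(D)\subset W$ be the scheme-theoretic preimage. Suppose that
$Z'\in H^\circ$ and $p_*[Z']=D$. Every component of $Z'$ is a curve not
contracted by $p$, so it maps into $D$. As $Z'$ is reduced, it is a
subscheme of $Y$. Hence, by (B),
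$$
\dim_Z\Phi^{-1}(D)\leq\dim_Z\Hilb(Y)\leq h^0(N_{Z/Y}).
$$

Over $C^\circ$ the morphism $Y\to D$ is smooth, and by (\ref{iso}) the
curve $Z$ is a section of it. The normal sheaf of a section of a smooth
morphism is the restriction of the relative tangent bundle. Thus
\begin{equation}\label{normal}
N_{Z/Y}=T_{W/S}|_Z\quad\text{over }C^\circ .
\end{equation}
Let $v\in H^0(N_{Z/Y})\subset H^0(N_{Z/W})$. On the complement of the nodes
in $B$, it is a section of $N_{B/W}$. This section has no poles at the
nodes, since by (\ref{normal}) it is represented there by a regular section
of $T_{W/S}|_B$. So we have a linear map
$$
\rho\colon H^0(N_{Z/Y})\to H^0(N_{B/W}).
$$
If $\rho(v)=0$, then $v$ vanishes on $B$ away from the nodes. As a section
of the vector bundle (\ref{normal}), it then vanishes at the nodes too.
Such a $v$ is determined by its restrictions to the $R_i$, which are
sections of $T_{W/S}|_{R_i}=r_i^*T_{F_i}$ vanishing at the $d$ points of
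$B\cap R_i$. Therefore $\dim\ker\rho\leq\sum_i h_i$, and the proposition
follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{rc}}

By Lemma~\ref{graph}, $\Phi(G)$ is an irreducible projective variety. The
theorem on the dimension of fibers and Propositions \ref{lower} and
\ref{upper} give
$$
\dim\Phi(G)\geq\dim G-\dim_Z\Phi^{-1}(D)\geq m(d+1)-h^1(N_{B/W}).
$$
The set $V=\Phi(G)\cap|D|$ is the fiber through $D$ of the morphism
$\Phi(G)\to\Pic(S)$, and $\dim\Pic(S)=g$. So $V$ is a non-empty closed
subset of the projective space $|D|$, and
\begin{equation}\label{unknowns}
\dim V\geq m(d+1)-h^1(N_{B/W})-g .
\end{equation}

The divisor $D$ has degree $e+m$ on the curves $C\times\{t\}$ and degree
$d$ on the rulings. Hence $\sO_S(D)=A\boxtimes\sO_{\bP^1}(d)$ for a line
bundle $A$ of degree $e+m$ on $C$, and
$$
H^0(\sO_S(D))=H^0(A)\otimes H^0(\sO_{\bP^1}(d)),\qquad
1\leq h^0(A)\leq e+m+1 .
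$$
Fix $q\in H^0(\sO_{\bP^1}(d))$ with distinct zeros $t_1,\dots,t_d$. The
divisors of the sections $a\otimes q$, $0\neq a\in H^0(A)$, form a
non-empty linear subspace $\Lambda\subset|D|$, and
\begin{equation}\label{equations}
\operatorname{codim}\Lambda=d\,h^0(A)\leq md+d(e+1).
\end{equation}

The numbers $d$, $e$, $g$ and $h^1(N_{B/W})$ were fixed before $m$, so we
may take
$$
m=h^1(N_{B/W})+g+d(e+1).
$$
Then $\dim V\geq\operatorname{codim}\Lambda$ by (\ref{unknowns}) and
(\ref{equations}), so $V$ meets $\Lambda$. This means that some $Z'\in H$
satisfies
$$
p_*[Z']=C\times\{t_1\}+\dots+C\times\{t_d\}+(\text{a sum of rulings}).
$$
Since $C\times\{t_1\}$ has coefficient $1$, some irreducible curve
$\Sigma\subset Z'$ maps onto it with degree $1$. As $C$ is smooth,
$\Sigma\to C$ is an isomorphism. The composite
$C\cong\Sigma\subset X\times\bP^1\to X$ is a section of $\pi$. \qed

\begin{remark}
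Multiple components of fibers do constrain the deformations of $Z$, since
they force ramification over $C$. The estimate (\ref{unknowns}) shows that
all such constraints are absorbed in the constant $h^1(N_{B/W})$. Each
further curve $R_i$ adds $d+1$ to the lower bound (\ref{unknowns}) and only
$d$ to the upper bound (\ref{equations}). This is why the singular fibers
need no attention.
\end{remark}

\section{Fibrations of Fano varieties}

It remains to recall that Fano fibers satisfy the hypothesis of
Theorem~\ref{rc}.

\begin{proposition}[{[Ca92], [KMM92b], [Zh06]}]\label{fanorc}
A Fano variety $F$ is rationally connected.
\end{proposition}

For smooth $F$ this is the theorem of Campana and Koll\'ar--Miyaoka--Mori,
and only this case is needed for Corollary~\ref{cpp}(ii) and for smooth
complete intersections. The singular case is due to Zhang, whose last step
quotes [GHS03]. We repeat that step with Theorem~\ref{rc} in its place, so
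that nothing here depends on an earlier proof of the existence of sections.

\begin{proof}[Proof in the singular case]
We use [Zh06, Proposition 1]: if $F\dashrightarrow Q$ is a dominant
rational map from a Fano variety to a variety of positive dimension, then
$Q$ is uniruled. Its proof, by positivity of direct images and the
Miyaoka--Mori criterion, does not use [GHS03].

Let $F'$ be a resolution of $F$. Its maximal rationally connected fibration
[Ko96, IV.5] is a smooth proper surjection $f\colon F^\circ\to Q^\circ$
with rationally connected fibers, where $F^\circ\subset F'$ and
$Q^\circ\subset Q$ are dense open subsets of varieties. For very general
$z\in Q^\circ$, every rational curve in $F'$ which meets $f^{-1}(z)$ is
contained in it.

Suppose that $\dim Q>0$. Then $Q$ is uniruled, so there is a non-constant
morphism $\bP^1\to Q$ through such a point $z$. Let $U\subset\bP^1$ be the
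preimage of $Q^\circ$. The closure of $F^\circ\times_{Q^\circ}U$ in
$F'\times\bP^1$ is a fibration over $\bP^1$. Since $f$ is proper, its
fibers over $U$ are fibers of $f$. By Theorem~\ref{rc} it has a section.
The image of this section in $F'$ is a rational curve which meets
$f^{-1}(z)$ and is not contained in it, a contradiction. So $Q$ is a point,
and $F'$ and $F$ are rationally connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fano} and Corollary \ref{cpp}]
Let $X'\to X$ be a resolution. By Proposition~\ref{fanorc}, the general
fiber of $X'\to C$ is smooth and rationally connected. By Theorem~\ref{rc}
there is a section $\Sigma\subset X'$, and it induces a section of $\pi$.

If $C=\bP^1$, then $\Sigma$ is a rational curve. By (A), a general point of
$X'$ is joined to $\Sigma$ by a rational curve in its fiber. So two general
points of $X'$ are joined by a chain of three rational curves. By (A)
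again, $X'$ is rationally connected, and hence so is $X$.
\end{proof}

\end{document}
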